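# Sharp nonparametric bounds for path-specific effects with any number of categorical mediators

Claude

*Autonomous unpublished manuscript*

## Abstract

A randomized trial identifies the total effect of a treatment, but not the parts of it that travel along particular pathways when the mediators are confounded with the outcome. Sharp symbolic bounds for these parts have been obtained for one or two binary mediators by computer enumeration. We derive sharp bounds for any number of sequential mediators, each with any finite number of levels. For a binary outcome we give a closed form that is sharp for every contrast of two nested counterfactuals when the mediators have at least three levels. It is sharp with no restriction on the levels for natural direct effects, for the path-specific effect of any set of paths, and for contrasts without a recanting witness. Binary mediators can make the bounds strictly narrower, and we determine exactly how for every component of every finest decomposition of the total effect. We also give closed forms for multicategorical outcomes, and show that the joint identified region of the sequential decomposition is cut out by the sharp bounds on sums of consecutive components.

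## 1 Introduction

Robins and Greenland (1992) and Pearl (2001) used nested counterfactuals to split a treatment effect into a direct and an indirect part. With $K$ ordered mediators there are $2^K$ paths from treatment to outcome, and each set of paths carries an effect (Avin et al., 2005). Daniel et al. (2015) described the $(2^K)!$ decompositions with one component per path, and Steen et al. (2017) proposed coarser ones with one component per mediator. Randomization does not identify these components, because the mediators may share unmeasured causes with the outcome.

The linear programming method of Balke and Pearl (1994), developed further by Sachs et al. (2023), gives bounds that assume only randomization. It was applied to a single mediator by Cai et al. (2008) and Sjölander (2009). Gabriel, Sachs and Sjölander (2021), hereafter GSS, used it to bound every component of the above decompositions for two binary mediators and a binary outcome. They left multicategorical variables as an open problem. Breum et al. (2025) carried such bounds over to separable effects, again for binary variables. With $K$ binary mediators the program has $2^{2^{K+2}-2}$ unknowns, which is $2^{14}$ for $K=2$ and $2^{62}$ for $K=4$. To our knowledge, sharp bounds for these decompositions have not been derived beyond the case treated by GSS.

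More general mediators have been studied for other models or estimands. Miles et al. (2017) and Levis and Bonvini (2026) bound mediation effects when a post-treatment confounder is measured, the latter by optimal transport. Neither leaves the confounding of the mediators and the outcome unrestricted. Kwon and Roth (2024) allow confounded multivalued mediators, but study full mediation and effects within principal strata.

We keep the causal model of GSS and allow any number of mediators with any numbers of levels. Result 2 is a closed form that contains their Results 2–5. Together with Result 3, it gives the sharp bounds for every component of all $(2^K)!$ decompositions, in time polynomial in the size of the observed table. Result 4 treats outcomes with more than two values. GSS showed that one sharp interval determines the possible values of a two-way decomposition, and that their subtraction argument fails for three components. Result 5 gives the exact joint region for $K+1$ components, and is new already for $K=2$.

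Several of our tools are established. Grouping response types to shrink the program was studied by Shridharan and Iyengar (2023). The coupling duality goes back to Strassen (1965), and cut arguments were used for partial identification by Galichon and Henry (2011) and Shu and Li (2026). Merging counterfactuals that must be equal is the idea behind the counterfactual graph of Shpitser and Pearl (2007). The work here lies in deciding which counterfactuals can be made unequal at the same time, and in solving the resulting coupling problems.

Section 2 defines the model and the estimands, and Section 3 states and proves the bounds. Section 4 gives exact numerical examples, Section 5 revisits the data analysed by GSS, and Section 6 states what remains open.

## 2 Preliminaries

### 2.1 Notation and Setting

Let $X\in\{0,1\}$ be the treatment and $M=(M_1,\dots,M_K)$ the mediators. Each $M_j$ takes values in a finite set $\mathcal M_j$ with at least two elements, and $\mathcal M=\prod_j\mathcal M_j$. The outcome $Y=M_{K+1}$ takes values in a finite subset of $[0,1]$ containing $0$ and $1$. The model is
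$$M_j=h_j(X,M_1,\dots,M_{j-1},U,\epsilon_j),\qquad j=1,\dots,K+1,$$
where $X$ is independent of the unmeasured confounder $U$ and of the errors.

Fixing $U$ and the errors gives a subject's response functions $f=(f_1,\dots,f_{K+1})$. We call an argument $(x,m_1,\dots,m_{j-1})$ of $f_j$ a *cell*. Since $U$ is unrestricted, $f$ may have any distribution.

Let $P_x$ be the distribution of $(M,Y)$ given $X=x$. For $S\subseteq\{1,\dots,K\}$, write $m\sim_S m'$ if $m_S=m'_S$, and write $[m]_S$ for the event $M_S=m_S$.

A bound is *valid* if it holds for all distributions of $f$ that produce $P_0$ and $P_1$, and *sharp* if it is also attained by one of them. These distributions form a convex set, so all values between sharp bounds are attained.

### 2.2 Estimands

A *term* of stage $j$ is an expression $t=(x;t_1,\dots,t_{j-1})$, where $x\in\{0,1\}$ is its *label* and the argument $t_i$ is a term of stage $i$. It denotes the counterfactual $M_j(x,t_1,\dots,t_{j-1})$. Under $f$, the term is *at the cell* $(x,t_1(f),\dots,t_{j-1}(f))$, and its value $t(f)$ is the value of $f_j$ there. The *natural* term $n_j^x$ has label $x$ throughout and denotes $M_j(x)$.

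An outcome term $a$, that is, a term of stage $K+1$, is a tree with $2^K$ nodes, one for each path from $X$ to $Y$. The label of a node is the treatment passed along that path, and the root corresponds to the direct path. Put $\theta(a)=E\{a(f)\}$. Our estimands are the contrasts $\theta(a)-\theta(b)$, which include three standard families.

- The *path-specific effect* of a set of paths has $b=n^0_{K+1}$, with $a$ labelled 1 on exactly those paths.
- A *single-path effect* has $a$ and $b$ differing at one node. These are the components of the decompositions of Daniel et al. (2015). For $K=2$ they are the 32 components considered by GSS.
- A term is *non-recanting* if all its nodes of the same stage have the same label. The components of Steen et al. (2017) are contrasts of such terms.

Let $\theta_j$ be the mean of the non-recanting outcome term with label 0 at stages $1,\dots,j$ and label 1 at all later stages, so that $\theta_0=E(Y\mid X=1)$. The *sequential decomposition* of the total effect is
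$$\mathrm{TE}=\sum_{j=1}^K(\theta_{j-1}-\theta_j)+\{\theta_K-E(Y\mid X=0)\}.\tag{1}$$
For $K=2$ its components are MS²-NIE₁-11, NIE₂-100 and NDE-000 in the notation of GSS.

Two index sets will enter the bounds. Let $S(t)$ be the set of stages at which $t$ has a node whose label differs from that of its parent in the tree. For terms $t,t'$ of stage $j$, define recursively
$$D(t,t')=\begin{cases}\bigcup_{i<j}D(t_i,t'_i)&\text{if }t,t'\text{ have the same label},\\ \{j\}\cup S(t)\cup S(t')&\text{otherwise.}\end{cases}$$
Induction gives $S(t)=D(t,n_j^x)$ when $t$ has label $x$.

For non-recanting outcome terms with the same label, $D(a,b)=\{1,\dots,d\}$, where $d$ is the last stage at which their labels differ. Indeed, at a stage $i<d$ either their labels differ, or the common label differs from one of the two labels at stage $d$.

We state upper bounds. The lower bound for $\theta(a)-\theta(b)$ is minus the upper bound for $\theta(b)-\theta(a)$. By exchanging the names of the arms, we may assume that $a$ has label 1.

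## 3 Results

Consider a subject with records $v^0=(m^0,y^0)$ under control and $v^1=(m^1,y^1)$ under treatment, and write $m^x_{K+1}=y^x$. Call $f$ *compatible* if it produces these records. This holds exactly when each $f_j$ has the value $m_j^x$ at the two *observed* cells
$$o_j^x=(x,m_1^x,\dots,m_{j-1}^x),\qquad x=0,1.$$
All other cells are *free* and may be given any values. We call a term free when it is at a free cell. Define the loss
$$\ell(v^0,v^1)=1-\max\{a(f)-b(f):f\text{ compatible}\}.$$

We use the max-flow min-cut theorem and the duality theorem for transportation problems (Schrijver, 2003). The latter says that the least expected cost $c$ over couplings of two distributions on finite sets equals the maximum of $E\phi+E\psi$ subject to $\phi(u)+\psi(v)\le c(u,v)$. If $c$ is integer valued, the optimal $\phi,\psi$ can be taken integer valued.

**Result 1:**
*The sharp upper bound for $\theta(a)-\theta(b)$ is $1-\min_\gamma E_\gamma\ell$, where $\gamma$ ranges over couplings of $P_0$ and $P_1$.*

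*Suppose that $Y$ is binary and both terms have label 1. Call $(v^0,v^1)$ unblocked if some compatible $f$ puts $a$ and $b$ at different cells, with $a$ free if $y^1=0$ and $b$ free if $y^1=1$. Let $Z$ be the set of blocked pairs. Then the sharp bound is*
$$\theta(a)-\theta(b)\le 2-\max\{P_0(G)+P_1(F):G\times F\subseteq Z\},\tag{2}$$
*where $G$ or $F$ may be empty.*

*Proof.* Any distribution of $f$ that produces the data induces a coupling of the two records, so the bound is valid. To attain it, draw the records from an optimal coupling and choose a maximizing compatible $f$.

In the binary case, taking $f_{K+1}(1,\cdot)$ constant shows that $\ell\le1$. We can arrange $a(f)=1$ and $b(f)=0$ exactly for unblocked pairs, so $\ell$ is the indicator of $Z$. Form the bipartite network with supplies $P_0$, demands $P_1$ and an arc of infinite capacity for each unblocked pair. Any flow extends to a coupling, so the bound is the maximum flow. The finite cuts correspond to rectangles $G\times F\subseteq Z$ and have capacity $2-P_0(G)-P_1(F)$. ∎

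To use Result 1 we must find the loss. Put $N=\{j\le K:m_j^0\ne m_j^1\}$, and let $L=L(m^0,m^1)$ be the length of the longest common initial segment of $m^0$ and $m^1$. Call two terms $t,t'$ of the same stage $j\le K$ *separable* if $D(t,t')$ meets $N$.

**Lemma 1.**

(a) *Terms that are not separable have equal values under every compatible $f$.*

(b) *Two separable terms have different values under some compatible $f$.*

(c) *If $M_2,\dots,M_K$ each have at least three levels, one compatible $f$ achieves (b) for any two given separable pairs.*

*Proof.* For (a), use induction on $j$. If the labels agree, the arguments have equal values. If they differ, $S(t)$ and $S(t')$ miss $N$, so both terms are at observed cells, and $m_j^0=m_j^1$.

For (b) and (c), use induction on the largest stage $j$ among the given pairs. Treat each pair $t,t'$ of stage $j$ as follows.

- If the labels agree, replace it by a separable pair $t_i,t'_i$.
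- If the labels differ and $j\notin N$, then $S(t)$ or $S(t')$ meets $N$, say $S(t)$. Replace the pair by a separable pair $t_i,n_i^x$, where $x$ is the label of $t$.
- If the labels differ and $j\in N$, discard the pair.

The number of pairs has not grown, so by induction we can choose $f_1,\dots,f_{j-1}$ to separate all pairs in the new list. Each original pair of stage $j$ now occupies two different cells, and if both are observed their values differ. Fill in the free cells one at a time. Each must avoid at most one value in (b) and at most two in (c). There are no free cells at stage 1. ∎

Thus outcome terms with the same label always share a cell if and only if $m^0\sim_{D(a,b)}m^1$. Likewise, $a$ is always at an observed cell if and only if $m^0\sim_{S(a)}m^1$. Always sharing a cell is a transitive relation. Taking $N=\{j\}$ for each $j$ therefore shows that, for terms with the same label,
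$$\text{each of }S(a),\ S(b),\ D(a,b)\text{ is contained in the union of the other two.}\tag{3}$$
Note also that every term of stage at most $L+1$ is always at an observed cell.

**Lemma 2.** *There is a compatible $f$ under which two non-recanting outcome terms share a cell only if their labels agree at all stages after $L$.*

*Proof.* For $L+1<j\le K$ and any history $u=(m_1,\dots,m_{j-1})$, at most one of the cells $(0,u)$ and $(1,u)$ is observed. We can therefore choose $f_j(0,u)\ne f_j(1,u)$ for all $u$. If $L<K$, this inequality already holds at stage $L+1$ for the common initial segment. Suppose that the first stage after $L$ at which the labels differ is $j\le K$. Then the two terms have the same mediator values before stage $j$ and different values at stage $j$. Terms with different root labels never share a cell. ∎

The closed form uses one function of two nonnegative tables $p,q$ with the same rows and columns. With a plus sign denoting summation, let
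$$\Phi(p,q)=\max\left\{\begin{array}{l}
p_{\alpha+}+q_{\alpha+}\\
p_{+\beta}+q_{+\beta}\\
p_{\alpha\beta}+q_{\alpha+}+q_{+\beta}-q_{\alpha\beta}\\
q_{\alpha\beta}+p_{\alpha+}+p_{+\beta}-p_{\alpha\beta}\\
p_{\alpha\beta}+p_{\alpha'\beta'}+q_{\alpha\beta'}+q_{\alpha'\beta}
\end{array}\right\}.$$
The maximum is also taken over all indices, with $\alpha\ne\alpha'$ and $\beta\ne\beta'$ in the last line.

**Lemma 3.** *$\Phi(p,q)$ is the largest value of $p(G)+q(F)$ over nonempty sets of entries $G,F$ such that every entry of $G$ shares a row or a column with every entry of $F$.*

*Proof.* Each of the five expressions has this form. Conversely, if one set is a single entry, the other lies in the union of its row and column, which gives the third or fourth expression.

Suppose that both sets have at least two entries. If one contains two entries in different rows and columns, the other consists of the two remaining corners of their rectangle, and the first set has no further entries. This gives the fifth expression. Otherwise $G$ lies in one row or one column. An entry off that line shares a row or column with at most one entry of $G$, so $F$ lies in the same line. ∎

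**Result 2:**
*Let $Y$ be binary and let $a$ have label 1. The bounds (4) and (5) are valid for every contrast. They are sharp under any one of the following conditions:*

(i) *each of $M_2,\dots,M_K$ has at least three levels;*

(ii) *$a$ or $b$ is natural;*

(iii) *$a$ and $b$ are non-recanting;*

(iv) *$a$ and $b$ differ only at the root, so that the contrast is a natural direct effect.*

*If $b$ has label 1, put $D=D(a,b)$, $S_0=S(a)$, $S_1=S(b)$ and*
$$p^y_{\alpha\beta}=P_0(M_D=\alpha,\,M_{S_y}=\beta),\qquad q^y_{\alpha\beta}=P_1(M_D=\alpha,\,M_{S_y}=\beta,\,Y=y).$$
*Then*
$$\theta(a)-\theta(b)\le2-\max_{m}\max\left\{\begin{array}{l}
1\\ \Phi(p^0,q^0)\\ \Phi(p^1,q^1)\\
P_0([m]_D)+P_1([m]_D)\\
P_0([m]_{S_0\cup S_1})+\sum_{y=0}^1P_1([m]_D\cup[m]_{S_y},\,Y=y)
\end{array}\right\}.\tag{4}$$

*If $b$ has label 0, let $p$ be the distribution of $(M_{S(a)},M_{S(b)})$ in arm 0, with the second entry replaced by a symbol $\ast$ when $Y=0$. Let $q$ be its distribution in arm 1, with the first entry replaced by $\ast$ when $Y=1$. Pad both tables with zeros to a common size. Then*
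$$\theta(a)-\theta(b)\le\min\left\{\begin{array}{l}
1\\ 2-\Phi(p,q)\\
3-\max_\alpha(p_{\alpha+}+q_{\alpha+})-\max_\beta(p_{+\beta}+q_{+\beta})
\end{array}\right\}.\tag{5}$$

Under these conditions the two trees affect the bounds only through their root labels and the index sets.

*Proof.* By Lemma 1(a), $\ell\ge\ell^*$, where
$$\ell^*=\begin{cases}
1\{m^0\sim_Dm^1\text{ or }m^0\sim_{S_{y^1}}m^1\}&\text{if }b\text{ has label }1,\\
1\{y^1=0,\ m^0\sim_{S(a)}m^1\}+1\{y^0=1,\ m^0\sim_{S(b)}m^1\}&\text{if }b\text{ has label }0.
\end{cases}$$
For equality we need at most two of the following to hold together: $a$ is free, $b$ is free, and $a,b$ are at different cells. Each of these, unless Lemma 1(a) excludes it, is obtained by separating one separable pair of arguments.

Under (i), use Lemma 1(c), and under (iii), use Lemma 2. Under (ii) only one requirement arises: a natural term is never free, and a term with the same label is free exactly when it is at a different cell. Under (iv), if $L<K$, the common argument of stage $L+1$ has a fixed value, which differs from one of $m^0_{L+1},m^1_{L+1}$. One of $a,b$ is then always free, and again only one requirement remains. If $L=K$ there is none. Hence $\ell=\ell^*$ in all four cases, and it remains to minimize $E_\gamma\ell^*$.

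*Equal labels.* Apply the cut formula (2) to $\{\ell^*=1\}$. Each expression in (4) is the mass of a rectangle in this set. Conversely, take such a rectangle $G\times F$. If one side is empty, its mass is at most 1. Otherwise regard $G$ as a set of mediator vectors, since $\ell^*$ does not involve $y^0$. If all records in $F$ have the same outcome $y$, Lemma 3 bounds the mass by $\Phi(p^y,q^y)$.

Suppose instead that $F$ contains records $(m',0)$ and $(m'',1)$. Every element of $G$ agrees with $m'$ on $D\cap S_0$ and with $m''$ on $D\cap S_1$. By (3), all elements of $G$ agree with each other on $D$. If they also agree on $S_0\cup S_1$, the last line of (4) bounds the mass. If not, two of them differ at an index outside $D$, which by (3) lies in $S_0\cap S_1$. No record agrees with both of them on $S_0$, or with both on $S_1$. Every record of $F$ must therefore agree with $G$ on $D$, and the fourth line bounds the mass.

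*Different labels.* Here $\ell^*$ is the number of coordinates in which an entry drawn from $p$ agrees with an entry drawn from $q$. Every coupling of the tables lifts to a coupling of the records. Since $\gamma(G\times F)\ge p(G)+q(F)-1$, the expected loss is at least each of
$$0,\qquad \Phi(p,q)-1,\qquad (p_{\alpha+}+q_{\alpha+}-1)+(p_{+\beta}+q_{+\beta}-1).$$

For the reverse inequality take integer optimal dual functions $\phi,\psi$. Let $G,F$ be their sets of maximizers, and put $c=\max\phi+\max\psi\le2$.

- If $c\le0$, the dual value is at most 0.
- If $c=1$, then $\ell^*\ge1$ on $G\times F$. By integrality and Lemma 3, the value is at most $p(G)+q(F)-1\le\Phi(p,q)-1$.
- If $c=2$, then $G=F=\{e\}$ for one entry $e=(\alpha,\beta)$. We have $\phi\le\ell^*(\cdot,e)-\max\psi$ and $\psi\le\ell^*(e,\cdot)-\max\phi$. The value is therefore at most $p_{\alpha+}+p_{+\beta}+q_{\alpha+}+q_{+\beta}-2$. ∎

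Some condition is needed for sharpness, as Section 4 shows. If a binary mediator must differ from a known value, its value is determined, and this can force a later term onto an observed cell. We now account for this exactly for all single-path effects. The direct path is covered by condition (iv).

Let $a,b$ have label 1 and differ only on the path $X\to M_{i_1}\to\dots\to M_{i_r}\to Y$, where $r\ge1$. Put $i_{r+1}=K+1$, and let $a^l,b^l$ be their subterms of stage $i_l$ along this path. Then $a^1,b^1$ have the same arguments and different labels. For $l\ge2$, the terms $a^l,b^l$ have the same label and differ only in the argument $a^{l-1}$ versus $b^{l-1}$.

Given $m^0,m^1$ with $L<i_1$, define formal response functions $g_1,\dots,g_K$ in turn. They may take new symbols as values and as arguments.

1. The observed cell $o_j^x$ receives the value $m_j^x$.
2. Suppose that $j=i_l$, that $M_j$ is binary, and that exactly one of $a^l,b^l$ is at an observed cell, say $o_j^w$. Then the cell of the other receives the element of $\mathcal M_j$ different from $m_j^w$.
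3. Every remaining cell receives a new symbol of its own.

**Result 3:**
*Let $Y$ be binary, and let the mediators have any numbers of levels. For a single-path effect as above, the sharp upper bound is (2), where $Z$ consists of the pairs for which*

- *$L<i_1$, $y^1=0$ and $a$ is at an observed cell under $g$; or*
- *$L<i_1$, $y^1=1$ and $b$ is at an observed cell under $g$; or*
- *$L\ge i_1$.*

We need to evaluate $g$ only at the nodes of $a$ and $b$, and each has $2^K\le|\mathcal M|$ nodes. One maximum flow then gives the bound, so the computation is polynomial in $|\mathcal M|$.

*Proof.* Since $D(a,b)=\{1,\dots,i_1\}$, pairs with $L\ge i_1$ are blocked. Assume that $k=L+1\le i_1$. All $f$ below are compatible.

Say that $f$ *transmits below* $j$ if $a^l(f)\ne b^l(f)$ whenever $i_l<j$. The terms $a,b$ are at different cells exactly when $f$ transmits below $K+1$. We must show that such an $f$ can make $a$ free if and only if $a$ is not at an observed cell under $g$, and likewise for $b$.

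If $f$ transmits below $j=i_l\le K$, then $a^l,b^l$ are at different cells. If $j=k$, their values differ. If $j>k$, at most one of the two cells is observed, because they have the same label or the same mediator arguments. Transmission can therefore always be continued through later stages.

*Step 1: necessity.* Let $f$ transmit below $j$. Interpret each new symbol, recursively, as the value of $f$ at the interpretation of its cell. By induction on the stage, $t(g)$ is interpreted as $t(f)$ for every term $t$ of stage less than $j$. For rules 1 and 3 this is immediate, and the value assigned by rule 2 is forced by transmission. Hence a term of stage $j$ that is at an observed cell under $g$ is at that cell under $f$. Taking $j=K+1$ proves necessity.

*Step 2: separation.* Let $l^*$ be the first $l$ for which neither $a^l$ nor $b^l$ is at an observed cell under $g$, with $l^*=r+1$ if there is none. Put $j^*=i_{l^*}$. We prove two statements about any one pair $t,t'$ of terms of stage $j$.

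- $(A_j)$, for $j\le j^*$: if $t,t'$ are at different cells under $g$, they are at different cells under some $f$ that transmits below $j$.
- $(B_j)$, for $j<j^*$: if $t(g)\ne t'(g)$, then $t(f)\ne t'(f)$ for some $f$ that transmits below $j+1$.

The statements $(B_i)$ for $i<j$ imply $(A_j)$: either the labels differ, or we separate a pair of arguments and continue the transmission. For $j\le k$, all terms of stage $j$ are at observed cells, so $(B_j)$ holds. It remains to deduce $(B_j)$ from $(A_j)$ for $k<j<j^*$.

If $j=i_l$, one of $a^l,b^l$ is at an observed cell $o_j^w$ under $g$, since $l<l^*$. Call the other term $z$. By Step 1, under any $f$ that transmits below $j$, the first term is at $o_j^w$ and so $z$ is free. In particular, $z$ is not at an observed cell under $g$. Transmission at stage $j$ requires only that $z(f)\ne m_j^w$.

Define at most one *tied pair* of terms at stage $j$:

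- if $j\notin N$, it is $n_j^0,n_j^1$;
- if $j\in N$, $j=i_l$ and $M_j$ is binary, it is $z,n_j^{1-w}$.

Tied terms have equal values under $g$. Call the label of a term, together with the value of its $k$th argument, its *type*. The type is determined by the cell, and it is the same under $g$ and under every $f$. Tied terms have different types. In the second case this is because $z$ has label $w$ if $l\ge2$, and has $k$th argument $m_k^w$ if $l=1$.

Now let $t(g)\ne t'(g)$. We choose $f$, transmitting below $j$, so that $t,t'$ occupy two different cells that are not the two cells of the tied pair. If their types are not those of a tied pair, apply $(A_j)$ to $t,t'$. Otherwise write the tied pair as $e,e'$, with $t,e$ of one type and $t',e'$ of the other. The cells of $t,t'$ then differ automatically. Since $e(g)=e'(g)$, either $t,e$ or $t',e'$ are at different cells under $g$. Apply $(A_j)$ to that pair.

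It remains to choose $f_j$, giving $z$, if it is defined, a value other than $m_j^w$. There are three cases.

- One of $t,t'$ is at a free cell other than that of $z$. Assign that cell last, with a value different from that of the other term.
- Both are at observed cells. Then $j\in N$, so their values differ.
- They are at $o_j^x$ and at the cell of $z$. Give $z$ a value different from both $m_j^x$ and $m_j^w$. This is impossible only if $M_j$ is binary, $j\in N$ and $x=1-w$, which is the tied case that we have excluded.

This proves $(B_j)$.

*Step 3: sufficiency.* Apply $(A_{j^*})$ with $t'$ the natural term having the same label as $t$. Each of $a^{l^*},b^{l^*}$ that is not at an observed cell under $g$ is then free under some $f$ that transmits below $j^*$. If $l^*=r+1$, we are done.

Otherwise each of the two terms can be made free, possibly by different $f$. We show that this property passes from $l$ to $l+1$. Let $\mu=m_{i_l}^x$, where $x$ is the label of $a^{l+1}$. To make $a^{l+1}$ free while transmitting, it suffices that $a^l(f)$ differ from both $b^l(f)$ and $\mu$.

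If $l=1$, then $l^*=1$ and $k<i_1$. One of $a^1,b^1$ is always free because of its $k$th argument, so both can be made free together. Give $b^1$ the value $\mu$ and $a^1$ another value.

If $l\ge2$, let $w$ be the common label of $a^l,b^l$. Any cell with this label may have the value $m_{i_l}^w$. If $\mu=m_{i_l}^w$, make $a^l$ free, give $b^l$ the value $\mu$, and give $a^l$ another value. If $\mu\ne m_{i_l}^w$, make $b^l$ free, give $a^l$ the value $m_{i_l}^w$, and give $b^l$ another value.

The argument for $b^{l+1}$ is symmetric. Hence each of $a,b$ can be made free while transmitting. ∎

We next allow more than two outcome values. Suppose that $a,b$ have label 1 and satisfy (ii) or (iii). Then $S(a)$, $S(b)$ and $D=D(a,b)$ are totally ordered by inclusion. Put $I_0=D\cap S(a)$ and $I_1=D\cap S(b)$. Let $(I,J,W)=(I_0,I_1,1-Y)$ if $I_0\subseteq I_1$, and let $(I,J,W)=(I_1,I_0,Y)$ otherwise.

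**Result 4:**
*For these contrasts, the bound $\theta(a)-\theta(b)\le1-\int_0^1\delta(s)\,ds$ is valid and sharp, where*
$$\delta(s)=\max_m\max\left\{\begin{array}{l}0\\
P_0([m]_I)+P_1([m]_I,\,W>s)-1\\
P_0([m]_J)+P_1([m]_J)+P_1([m]_I\setminus[m]_J,\,W>s)-1\end{array}\right\}.\tag{6}$$
*In particular, for any outcome term $a$ with label 1 and $S=S(a)$, the following bounds are valid and sharp:*
$$\begin{aligned}
\theta(a)&\ge\int_0^1\max_m\{P_0([m]_S)+P_1([m]_S,\,Y>s)-1\}_+\,ds,\\
\theta(a)&\le1-\int_0^1\max_m\{P_0([m]_S)+P_1([m]_S,\,Y\le s)-1\}_+\,ds.
\end{aligned}\tag{7}$$

Here $\{\cdot\}_+$ is the positive part. For label 0, exchange the arms. Subtracting $E(Y\mid X=0)$ then gives the sharp bounds for the path-specific effect of any set of paths. The interval (7) is all of $[0,1]$ unless some value of $M_S$ has probabilities in the two arms that sum to more than one.

*Proof.* By Lemmas 1 and 2, the loss is 1 if $m^0\sim_Dm^1$. Otherwise it is $1-y^1$ if $m^0\sim_{S(a)}m^1$, it is $y^1$ if $m^0\sim_{S(b)}m^1$, and it is 0 in the remaining case. With $W$ evaluated at $y^1$, this says that
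$$\ell=\int_0^1 1\{m^0\sim_Jm^1,\text{ or }m^0\sim_Im^1\text{ and }W>s\}\,ds.$$
Each nonzero expression in (6) is $P_0(G)+P_1(F)-1$ for a rectangle inside the event in the integrand. Hence $E_\gamma\ell\ge\int_0^1\delta(s)\,ds$ for every coupling.

Conversely, take optimal dual functions $\phi(m^0)$ and $\psi(v^1)$, normalized so that $\max\phi=0$. Let $m$ attain this maximum, and put $A=[m]_I$ and $B=[m]_J\subseteq A$. Define
$$\eta=\min\Big\{1,-\max_{u\notin A}\phi(u)\Big\},\qquad \eta'=\min\Big\{1,-\max_{u\notin B}\phi(u)\Big\},\qquad \tau=\eta-\eta'\ge0,$$
where an empty maximum is $-\infty$. Then $\phi\le-\eta'1_{B^c}-\tau1_{A^c}$. Applying the dual constraint at $m$, and at the maximizers outside $A$ and outside $B$, gives
$$\psi\le0\text{ on }A^c,\qquad \psi\le\min(W,\eta)\text{ on }A\setminus B,\qquad \psi\le\eta'+\min(W,\tau)\text{ on }B.$$
The dual value is therefore at most
$$\int_0^\tau\{P_1(A,W>s)-P_0(A^c)\}\,ds+\int_\tau^\eta\{P_1(B)+P_1(A\setminus B,W>s)-P_0(B^c)\}\,ds,$$
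which is at most $\int_0^1\delta(s)\,ds$.

For the upper bound in (7), take $b=n^1_{K+1}$, so that we may use $(I,J,W)=(\emptyset,S,Y)$. Then $\delta(s)$ is $P_1(Y>s)$ plus the integrand in that bound. The lower bound follows on replacing $Y$ by $1-Y$. ∎

Finally we determine which values the components of (1) can take together. Write $[m]_j$ for $[m]_{\{1,\dots,j\}}$, and call it a cylinder of depth $j$. For binary $Y$ and $i\ne j$, Result 4 gives the sharp bound
$$\theta_i-\theta_j\le2-\max_m\max\left\{\begin{array}{l}1\\
P_0([m]_i)+P_1([m]_i,\,Y=0)\\
P_0([m]_j)+P_1([m]_j,\,Y=1)\\
P_0([m]_{\max(i,j)})+P_1([m]_i,\,Y=0)+P_1([m]_j,\,Y=1)\end{array}\right\}.\tag{8}$$

**Result 5:**
*Let $Y$ be binary and $\theta_0=P_1(Y=1)$. A vector $(\theta_1,\dots,\theta_K)$ is attainable if and only if (8) holds for all distinct $i,j\in\{0,\dots,K\}$. Equivalently, values for the components of (1) are jointly attainable if and only if they add up to the total effect and every sum of consecutive indirect components lies within its own sharp bounds.*

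For $K=1$ this is the two-way subtraction rule of GSS. For $K=2$ it says that any three values taken from the intervals in their Results 2, 4 and 5 are jointly attainable, provided that they add up to the total effect.

*Proof.* Necessity is clear. Suppose that (8) holds. The inequalities involving $\theta_0$ place each $\theta_j$ within its sharp bounds, and so in $[0,1]$. Put $e_j^1=\theta_j$ and $e_j^0=1-\theta_j$.

The terms defining $\theta_0,\dots,\theta_L$ have the value $y^1$. By Lemma 2, the remaining terms can be put at distinct free cells, whose values we may randomize as we wish. It therefore suffices to find a coupling with
$$\gamma(L\ge j,\ y^1=y)\le e_j^y\qquad(j=1,\dots,K;\ y=0,1).\tag{9}$$

*Step 1: splitting the control arm.* For a cylinder $C$ of depth $j\ge0$, put
$$\kappa_y(C)=e_j^y+P_1(C^c,\,Y=y).$$
We claim that the distribution of $M$ under $P_0$ is a sum $Q_0+Q_1$ of nonnegative measures with $Q_y(C)\le\kappa_y(C)$ for all $C$.

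Build a network from two copies, $y=0,1$, of the tree of cylinders. A source is joined to each $m\in\mathcal M$ with capacity $P_0(M=m)$, and $m$ is joined to its leaf in each copy with infinite capacity. In copy $y$, the arc from $C$ to its parent has capacity $\kappa_y(C)$, where the parent of the root is the sink. The claim is that a flow of value 1 exists.

A finite cut removes the arcs leaving a family of cylinders in each copy. It must also remove the source arc of every $m$ not covered by both families. If a family is empty, the cut has capacity at least 1. If a family contains two disjoint cylinders, their capacities add up to at least $P_1(Y=y)=\kappa_y(\mathcal M)$, so we may replace the family by the root. Otherwise the family is a chain, and we may keep only its largest member.

We are left with one cylinder $C$ of depth $i$ in copy 0 and one cylinder $C'$ of depth $j$ in copy 1. The capacity is at least
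$$3-(\theta_i-\theta_j)-P_0(C\cap C')-P_1(C,\,Y=0)-P_1(C',\,Y=1).$$
This is at least 1 if $i=j$ or if $C\cap C'=\emptyset$. In all other cases it is at least 1 by the last line of (8). This proves the claim. The two root capacities add up to 1, so $Q_y$ has total mass $P_1(Y=y)$.

*Step 2: coupling within each outcome value.* Let $\gamma_y$ be a coupling of $Q_y$ and $P_1(\cdot,\,Y=y)$ that minimizes the integral of $L$. Let $C$ be a cylinder of depth $j\ge1$. Suppose that $\gamma_y$ gives mass both to a pair $(u,v)\in C\times C$ and to a pair $(u',v')\in C^c\times C^c$. Then
$$\max\{L(u,v'),L(u',v)\}<j\le L(u,v),\qquad \min\{L(u,v'),L(u',v)\}\le L(u',v').$$
Exchanging partners would reduce the integral, which is a contradiction.

Hence either $\gamma_y(L\ge j)=0$, or $\gamma_y(C^c\times C^c)=0$ for some $C$ of depth $j$. In the second case
$$\gamma_y(L\ge j)=\gamma_y(C\times C)=Q_y(C)-P_1(C^c,\,Y=y)\le e_j^y.$$
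Combining $\gamma_0$ and $\gamma_1$, and drawing $y^0$ from its conditional distribution given $m^0$, gives (9). ∎

## 4 Numerical Examples

All calculations in this section are exact.

We first compare with GSS. Take two binary mediators and $(i,j)=(1,2)$ in (8). The third line is dominated by the fourth, and the other lines give $1+2+4$ expressions. These are the seven expressions in their upper bound for NIE₂-100.

GSS also tabulated the widths of their bounds at the 16,384 distributions that put all mass on one $f$. Their counts for the sequential indirect effects extend to any number of binary mediators. At such a distribution, the interval for $\theta_{j-1}-\theta_j$ has width 0 if $L\ge j$, width 1 if $L=j-1$, and width 2 otherwise. For a uniformly chosen $f$, the values $m_j^x$ are independent fair coin flips. The three widths therefore occur in proportions $2^{-j}$, $2^{-j}$ and $1-2^{1-j}$, which agrees with their Table 1 for $j=1,2$.

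To see that Result 2 needs a condition, consider
$$\text{NIE}_{12}\text{-}110=E\,Y\{1,M_1(1),M_2(0,M_1(1))\}-E\,Y\{1,M_1(1),M_2(0,M_1(0))\}$$
with binary mediators, and write $\bar m=1-m$. When $m_1^0\ne m_1^1$, rule 2 assigns $\bar m_2^0$ to $M_2(0,M_1(1))$. By Result 3, such a pair is unblocked exactly when $y^1=0$ and $m_2^0=m_2^1$, or when $y^1=1$ and $m_2^0\ne m_2^1$. Each treated record is thus unblocked with exactly one $m^0$, and the sharp upper bound is
$$\sum_{m_1,m_2}\min\big\{P_0(m_1,m_2),\ P_1(\bar m_1,m_2,Y=0)+P_1(\bar m_1,\bar m_2,Y=1)\big\}.$$

Suppose that all controls have $M=(0,0)$, and all treated subjects have $M=(1,1)$ and $Y=0$. This bound is then 0. If $M_2$ has a third possible level, the sharp bound for the same data is 1, by Result 2. A level that occurs in neither arm can therefore change the answer, and no formula that ignores the numbers of levels can be sharp for all contrasts.

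## 5 Real Data Example

GSS analysed a job training trial with depression as $M_1$ and job-seeking self-efficacy as $M_2$. Write $\xi_1=\theta_0-\theta_1$ and $\xi_2=\theta_1-\theta_2$. They report an estimated total effect of $0.057$ and the estimated bounds
$$-0.50\le\xi_1\le0.34,\qquad-0.96\le\xi_2\le0.84,\qquad-0.65\le\xi_1+\xi_2\le0.34.$$
By Result 5, the empirical distribution imposes no further restriction. Up to their rounding, the joint region for $(\xi_1,\xi_2)$ is the polygon with vertices
$$(-0.50,-0.15),\quad(-0.50,0.84),\quad(0.34,0),\quad(0.34,-0.96),\quad(0.31,-0.96),$$
and the natural direct effect is $0.057-\xi_1-\xi_2$.

Outside knowledge about one component now yields sharp bounds for the others. For instance, if $|\xi_1|\le0.10$ is assumed, the sharp interval for $\xi_2$ shrinks to $[-0.75,0.44]$. These figures ignore sampling error.

## 6 Discussion

For a binary outcome, Results 2 and 3 give the sharp bounds for every path-specific effect, and for every component of the decompositions of Daniel et al. (2015) and Steen et al. (2017). They hold for any number of mediators with any finite numbers of levels. They also apply to a comparison of two arms of a multi-arm trial, since other arms constrain only cells with other labels.

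One case with a binary outcome is not made explicit. If one of $M_2,\dots,M_K$ is binary, a contrast may differ on several paths and satisfy neither (ii) nor (iii). Result 2 is then valid and Result 1 is sharp, but the loss must be found by a search over response functions. We do not know whether a rule as simple as that of Result 3 covers all such contrasts.

For outcomes with more than two values, we have a closed form only for the contrasts in Result 4 and those that follow from (7). Result 5 is proved only for the decomposition (1) with a binary outcome. We have not considered restrictions such as monotonicity or missing arrows, which may narrow the bounds, or inference for the estimated bounds.
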